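\documentclass[10pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\paragr}[1]{\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection. #1} --- }

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\mgo}{\mathfrak{m}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\pgo}{\mathfrak{p}}
\newcommand{\qgo}{\mathfrak{q}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\kc}{\mathcal{K}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\al}{\alpha}
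\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\back}{\backslash}

\title{On the fine geometric expansion of the trace formula for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chaudouard's fine expansion of the geometric side of the trace formula for a reductive Lie algebra over a number field. Absolute convergence, polynomiality in the truncation parameter and approximation by naively truncated integrals all follow by induction on the rank. The induction uses one elementary identity and one lattice-point estimate, both attached to maximal parabolic subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragr{Background.}
The geometric side of Arthur's trace formula \cite{Ar78} is first obtained as a sum over semisimple classes, and so is its Lie algebra analogue \cite{Ch02}. To isolate a single unipotent or nilpotent orbit one needs a finer expansion. Hoffmann conjectured one for groups \cite{Ho}. Chaudouard and Laumon \cite{CL} treated the nilpotent orbits of $GL(n)$ over a function field, for a special test function. Chaudouard \cite{Ch18} then established the expansion for every reductive Lie algebra over a number field, and applied it to compute some of Arthur's coefficients for $GL(n)$. For groups it was proved by Finis and Lapid \cite{FL}, on a large space of test functions, and in the twisted case by Wakatsuki \cite{Wa}.

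This article gives a simpler proof of the general theorem of \cite{Ch18}, in full. We do not revisit its application to $GL(n)$, nor the results for groups.

\paragr{The fine expansion.}
Let $G$ be a connected reductive group over a number field $F$, with Lie algebra $\ggo$, and let $\AAA$ be the adele ring of $F$. Let $f$ be a Schwartz--Bruhat function on $\ggo(\AAA)$ and $\of$ a geometric adjoint orbit. With the notation recalled in section \ref{sec:not}, the kernels of \cite{Ch18} are
\begin{align*}
k_{P,\of}(f,g)&=\sum_{X\in\mgo_P(F),\ I_P^G(X)=\of}\ \int_{\ngo_P(\AAA)}f(\Ad(g)^{-1}(X+U))\,dU,\\
k^T_\of(f,g)&=\sum_P\eps_P^G\sum_{\delta\in P(F)\back G(F)}\hat\tau_P^G(\delta g,T)\,k_{P,\of}(f,\delta g).
\end{align*}

\begin{theorem}[Chaudouard; see Theorem \ref{thm} and Proposition \ref{prop} for precise forms]\leavevmode
\begin{enumerate}
\item For every $T$, the sum $\sum_\of\int_{[G]^1}|k^T_\of(f,g)|\,dg$ is finite.
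\item Each $J^T_\of(f)=\int_{[G]^1}k^T_\of(f,g)\,dg$ is a polynomial in $T$.
\item As $T$ tends to infinity in the positive chamber, away from the walls,
\[
\sum_\of\int_{[G]^1}\Big|k^T_\of(f,g)-F^G(g,T)\sum_{X\in\of(F)}f(\Ad(g)^{-1}X)\Big|\,dg
\]
decays exponentially, uniformly for $f$ in a compact set.
\end{enumerate}
\end{theorem}

\paragr{The method.}
The earlier proofs follow \cite{Ar78}. They expand the kernel by means of Arthur's functions $\sigma_{P_1}^{P_2}$, and must then find cancellation in the alternating sums $\sum_{P_1\subset P\subset P_2}\pm k_{P,\of}$. In \cite{Ch18} this takes three successive reductions and a partial Poisson summation. A second decomposition, by the functions $\Gamma'$ of \cite{Ar81}, then gives assertion 2 and extends assertion 1 to all $T$.

We use neither decomposition. Let $T$ move to infinity along a line. Each term of $k^T_\of$ with $P\neq G$ disappears at the moment when one of the inequalities defining $\hat\tau_P^G$ fails. The terms killed by the same inequality add up to the truncated kernel of a maximal Levi subgroup (Lemma \ref{lem:id}). The alternating sums are thus absorbed by the induction hypothesis. It only remains to compare $k_{G,\of}$ with $k_{Q,\of}$ for $Q$ maximal (Lemma \ref{lem:est}).

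Several ideas are borrowed. Varying $T$ and descending to Levi subgroups is how Arthur proves polynomiality once convergence is known \cite[\S2]{Ar81}. Levy \cite{Le} finds the asymptotics of truncated theta integrals by estimating their increments in $T$. The key point of Lemma \ref{lem:est}, that the elements outside the induced orbit lie on a hypersurface of bounded degree and are therefore rare, comes from \cite{CL} and \cite[\S\S2.9, 3.12]{Ch18}. We reprove it, using the Schwartz--Zippel argument \cite{Sc} for the count. The form of our error term is that of \cite{FL}. What we have not found in the literature is Lemma \ref{lem:id} and its use to prove convergence.

\paragr{Plan of the article.}
Section \ref{sec:not} fixes the notation and lists the classical facts that we quote. Section \ref{sec:main} contains the statements and their proofs.

\section{Notation and recollections}\label{sec:not}

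\paragr{Groups and roots.}
Fix a minimal parabolic subgroup $P_0=M_0N_0$ and a maximal compact subgroup $K\subset G(\AAA)$ in good position. Parabolic subgroups $P=M_PN_P$ are standard and defined over $F$, and gothic letters denote Lie algebras. The measure on $\ngo_P(\AAA)$ gives $\ngo_P(F)$ covolume $1$. Put $[G]^1=G(F)\back G(\AAA)^1$, and let $H_0:G(\AAA)\to a_0$ be the Harish-Chandra map. We fix a norm on $a_0$.

Let $\Delta$ be the set of simple roots, $r=|\Delta|$, $\rho$ the half-sum of the positive roots with multiplicities, and $a_0^+$ the open positive chamber. Let $\Delta^P$ be the set of simple roots of $M_P$. Then $a_0=a_0^P\oplus a_P$, where $a_0^P$ is spanned by the coroots $\be^\vee$, $\be\in\Delta^P$, and $a_P$ is the common kernel of $\Delta^P$. The weights $\varpi_\be^P$, $\be\in\Delta^P$, vanish on $a_P$ and are dual to these coroots. We write $\varpi_\be=\varpi^G_\be$. Each $\varpi_\be^P$ is a non-negative combination of elements of $\Delta^P$, and $\al(\be^\vee)\le0$ for distinct $\al,\be\in\Delta$.

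Let $Q_\al$ be the maximal parabolic subgroup with $\Delta^{Q_\al}=\Delta-\{\al\}$. Since $H\equiv\sum_\be\varpi_\be(H)\be^\vee$ modulo $a_G$, we have
\begin{equation}\label{eq:wt}
\varpi_\al(H)=0\quad\Longrightarrow\quad\varpi_\be^{Q_\al}(H)=\varpi_\be(H)\ \text{ for all }\be\ne\al.
\end{equation}

Put $\kappa=1/[F:\QQ]$. For $H\in a_0$, let $e^H$ be the element of the usual archimedean split component of $M_0(\AAA)$ with $H_0(e^H)=H$. It acts on the root space of $\gamma$ by $e^{\kappa\gamma(H)}$ at every archimedean place, and trivially at the finite places.

\paragr{Reduction theory.}
For $P\subset Q$, put $\eps_P^Q=(-1)^{|\Delta^Q-\Delta^P|}$. Let $\hat\tau_P^Q$ be the characteristic function of the set of $H$ with $\varpi_\be^Q(H)>0$ for all $\be\in\Delta^Q-\Delta^P$. Let $\tau_P^Q$ be defined likewise by the conditions $\be(H_P)>0$, where $H_P$ is the projection of $H$ to $a_P$. We write $\hat\tau_P^Q(g,T)$ for $\hat\tau_P^Q(H_0(g)-T)$, and similarly for $\tau_P^Q$. For given $g$ and $T$, only finitely many $\delta\in P(F)\back Q(F)$ have $\hat\tau_P^Q(\delta g,T)\ne0$ \cite[Lemma 5.1]{Ar78}. So for any family $\phi=(\phi_P)$ of functions on $G(\AAA)$, with $\phi_P$ left $P(F)$-invariant, we may set
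\[
\phi^{Q,T}(g)=\sum_{P\subset Q}\eps_P^Q\sum_{\delta\in P(F)\back Q(F)}\hat\tau_P^Q(\delta g,T)\,\phi_P(\delta g).
\]

As in \cite[\S6]{Ar78}, fix $T_-\in-a_0^+$ and a compact set $\omega\subset N_0(\AAA)M_0(\AAA)^1$ defining a Siegel domain. Let $F^Q(\cdot,T)$ be the characteristic function of the set of products $\delta pe^Hk$ with $\delta\in Q(F)$, $p\in\omega$, $k\in K$ and
\begin{equation}\label{eq:siegel}
\be(H-T_-)>0,\qquad\varpi_\be^Q(H-T)\le0\qquad(\be\in\Delta^Q).
\end{equation}
In particular, $F^G(\cdot,T)$ has compact support in $[G]^1$. Fix $T_+\in a_0^+$ such that Arthur's partition \cite[Lemma 6.4]{Ar78},
\[
1=\sum_{R\subset P}\ \sum_{\delta\in R(F)\back P(F)}F^R(\delta g,T)\,\tau_R^P(\delta g,T),
\]
holds for all $P$ and all $T\in T_++a_0^+$. Langlands' lemma \cite[Prop.~1.7.2]{LW} says that $\sum_{P:\,R\subset P\subset Q}\eps_P^Q\tau_R^P\hat\tau_P^Q$ is $1$ if $R=Q$ and $0$ otherwise. Inserting the partition into the truncation of the constant family $1$ therefore gives the well-known formula (cf.\ \cite[\S2]{Ar85})
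\begin{equation}\label{eq:F}
F^Q(\cdot,T)=1^{Q,T}\qquad(T\in T_++a_0^+).
\end{equation}
As usual, all these data pass to a Levi subgroup $M_Q$, with the same $a_0$ and $T_\pm$. The resulting objects depend on $T$ only modulo $a_Q$.

\paragr{Induced orbits.}
Let $\oc=\oc^G$ be the countable set of $G(\bar F)$-orbits in $\ggo(\bar F)$. In this paragraph we work over $\bar F$. For $X\in\pgo$, the induced orbit $I_P^G(X)$ is the orbit that meets $\Ad(P)X+\ngo_P$ in a dense open subset \cite{LS,Bo}. It depends only on the $M_P$-orbit of $X$ modulo $\ngo_P$, and $I_G^G(X)$ is the orbit of $X$. Induction is transitive: if $P\subset Q$ and $X\in\mgo_P$, then $I_P^G(X)=I_Q^G(I_{P\cap M_Q}^{M_Q}(X))$.

\begin{lemma}\label{lem:ind}
For each $X\in\mgo_P$ there is a non-zero polynomial $\Phi$ on $\ngo_P$, of degree at most $\dim\ggo$, such that $X+Y\in I_P^G(X)$ whenever $\Phi(Y)\ne0$.
\end{lemma}

\begin{proof}
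Let $\of=I_P^G(X)$ and $d=\dim\of$. Since $\Ad(P)X+\ngo_P=\Ad(M_P)(X+\ngo_P)$, the space $X+\ngo_P$ meets $\of$ and lies in its closure. The other orbits in this closure have smaller dimension. So $X+Y\in\of$ if and only if $\ad(X+Y)$ has rank at least $d$. Take for $\Phi(Y)$ a $d\times d$ minor of $\ad(X+Y)$ that is not identically zero.
\end{proof}

\paragr{Test functions.}
A set $\kc$ of Schwartz--Bruhat functions on $\ggo(\AAA)$ is \emph{bounded} if its members have support in a common compact set at the finite places, are invariant under a common open subgroup there, and have uniformly bounded archimedean Schwartz seminorms. Compact sets are bounded. If $\kc$ is bounded and $C\subset G(\AAA)$ is compact, then the functions $f\circ\Ad(c)^{-1}$, with $f\in\kc$ and $c\in C$, form a bounded set. The constants implied by $\ll$ depend only on $\kc$ and on the data fixed above.

\section{Asymptotics of the truncated integrals}\label{sec:main}

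\paragr{Vector-valued kernels.}
We treat all orbits at once by working in $\ell^1(\oc)$, with norm $|\cdot|$ and basis vectors $[\of]$. Put
\[
\bk_P(f,g)=\sum_{X\in\mgo_P(F)}[I_P^G(X)]\int_{\ngo_P(\AAA)}f(\Ad(g)^{-1}(X+U))\,dU .
\]
This is left $P(F)$-invariant, and its coordinates are the $k_{P,\of}(f,g)$. Hence the coordinates of $\bk^{G,T}(f,g)$ are the $k^T_\of(f,g)$. Put also
\[
\bD^{Q,T}(f,g)=\bk^{Q,T}(f,g)-F^Q(g,T)\,\bk_Q(f,g).
\]

\paragr{The statements.}
Let $\kc$ be a bounded set of test functions, and let $d(T)=\min_{\al\in\Delta}\al(T)$.

\begin{theorem}\label{thm}
For $f\in\kc$ and $T\in T_++a_0^+$,
\[
\int_{[G]^1}|\bD^{G,T}(f,g)|\,dg\ll(1+\|T\|)^r\,e^{-\kappa d(T)}.
\]
\end{theorem}

The left side is the sum in assertion 3 of the introduction. If $d(T)\ge\eps\|T\|$, the bound is $O(e^{-\eps'\|T\|})$ for every $\eps'<\kappa\eps$. This is \cite[Th\'eor\`eme 3.2.1]{Ch18}. The next statement contains \cite[Corollaire 3.2.2 and Proposition 3.2.3]{Ch18}.

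\begin{proposition}\label{prop}
The integral $\int_{[G]^1}|\bk^{G,T}(f,g)|\,dg$ is bounded for $f\in\kc$ and $T$ in any compact subset of $a_0$. Each $J_\of^T(f)$ is a polynomial in $T\in a_0$ of degree at most $r$.
\end{proposition}

The two statements are proved in \S\S\ref{S:thm} and \ref{S:prop}. They rest on the following lemmas, proved in \S\S\ref{S:id} and \ref{S:est}.

\paragr{Two lemmas.}
Let $T,S\in a_0$, with $\varpi_\al(S)>0$ for all $\al\in\Delta$. Put
\[
T(u)=T+uS,\qquad u_\al(g)=\frac{\varpi_\al(H_0(g)-T)}{\varpi_\al(S)}.
\]
Thus $u_\al(g)$ is the time $u$ at which $\varpi_\al(H_0(g)-T(u))$ vanishes. The function $u_\al$ is left $Q_\al(F)$-invariant. We agree that $\phi^{G,T(\infty)}=\phi_G$.

\begin{lemma}\label{lem:id}
For any family $\phi$, any $0<s\le\infty$ and almost all $g\in G(\AAA)^1$,
\[
\phi^{G,T(s)}(g)-\phi^{G,T}(g)=\sum_{\al\in\Delta}\ \sum_{\substack{\delta\in Q_\al(F)\back G(F)\\0<u_\al(\delta g)\le s}}\phi^{Q_\al,\,T(u_\al(\delta g))}(\delta g).
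\]
\end{lemma}

\begin{lemma}\label{lem:est}
For $\al\in\Delta$, $f\in\kc$ and $H$ in the closure of $a_0^+$,
\[
|\bk_G(f,e^H)-\bk_{Q_\al}(f,e^H)|\ll e^{2\rho(H)-\kappa\al(H)}.
\]
\end{lemma}

\paragr{Descent to a maximal Levi subgroup.}\label{S:desc}
Let $Q=Q_\al$ and $M=M_Q$. For $k\in K$ and $Z\in\mgo(\AAA)$, put
\[
f_k(Z)=\int_{\ngo_Q(\AAA)}f(\Ad(k)^{-1}(Z+V))\,dV .
\]
For $f\in\kc$ and $k\in K$, these functions form a bounded set. The map $[\of']\mapsto[I_Q^G(\of')]$ extends to a linear map $I_*:\ell^1(\oc^M)\to\ell^1(\oc)$ of norm $1$.

Write $g\in G(\AAA)^1$ as $ne^Hmk$, with $n\in N_Q(\AAA)$, $H\in a_Q\cap a_0^G$, $m\in M(\AAA)^1$ and $k\in K$. A change of variable in $V$ gives
\[
\int_{\ngo_Q(\AAA)}f(\Ad(g)^{-1}(Z+V))\,dV=e^{2\rho(H)}f_k(\Ad(m)^{-1}Z).
\]
By transitivity of induction, $\bk_P(f,g)=e^{2\rho(H)}I_*\bk_{P\cap M}(f_k,m)$ for every $P\subset Q$, the kernel on the right being that of $M$. The functions $\hat\tau_P^Q$ factor through $a_0/a_Q$, so
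\[
\bk^{Q,T}(f,g)=e^{2\rho(H)}I_*\bk^{M,T}(f_k,m).
\]
By \eqref{eq:F}, the same relation holds for $\bD$ when $T\in T_++a_0^+$.

Now $dg=e^{-2\rho(H)}dn\,dH\,dm\,dk$, and $u=u_\al(g)$ is an affine coordinate on the line $a_Q\cap a_0^G$. Unfolding gives
\begin{multline}\label{eq:desc}
\int_{[G]^1}\sum_{\substack{\delta\in Q(F)\back G(F)\\0<u_\al(\delta g)\le s}}\bk^{Q,T(u_\al(\delta g))}(f,\delta g)\,dg\\
=c_\al\,\varpi_\al(S)\int_0^s\!\int_K\int_{[M]^1}I_*\bk^{M,T(u)}(f_k,m)\,dm\,dk\,du,
\end{multline}
where $c_\al>0$ depends only on the Haar measures. More precisely, \eqref{eq:desc} always holds with each term replaced by its norm, and it holds as written when the resulting integrals are finite. The same is true for $\bD$, provided that $T(u)$ stays in $T_++a_0^+$.

\paragr{Proof of Theorem \ref{thm}.}\label{S:thm}
We use induction on $r$. If $r=0$ then $\bD^{G,T}=0$. Suppose $r\ge1$, and omit $f$ from the notation. Choose $S\in a_0^G$ with $\be(S)=1$ for all $\be\in\Delta$. Then $\varpi_\al(S)>0$ for all $\al$. For $u>0$ we have $T(u)\in T_++a_0^+$ and $d(T(u))=d(T)+u$. We have
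\[
\bD^{G,T}=(1-F^G(\cdot,T))\,\bk_G-(\bk_G-\bk^{G,T}).
\]
Apply Lemma \ref{lem:id}, with $s=\infty$, to the families $1$ and $\bk$. By \eqref{eq:F} and the left $G(F)$-invariance of $\bk_G$, we get for almost all $g$
\begin{equation}\label{eq:rec}
\bD^{G,T}(g)=\sum_{\al\in\Delta}\ \sum_{\substack{\delta\in Q(F)\back G(F)\\u>0}}\Big(F^Q(\delta g,T(u))\,(\bk_G-\bk_Q)(\delta g)-\bD^{Q,T(u)}(\delta g)\Big),
\end{equation}
where $Q$ stands for $Q_\al$ and $u$ for $u_\al(\delta g)$. Fix $\al$. It suffices to show that each of the two terms contributes $O(E)$ to the integral of $|\bD^{G,T}|$, where
\[
E=\int_0^\infty(1+\|T\|+u)^{r-1}e^{-\kappa(d(T)+u)}\,du\ll(1+\|T\|)^re^{-\kappa d(T)}.
\]
For the term $\bD^{Q,T(u)}$, this follows from \eqref{eq:desc} and the induction hypothesis for $M_Q$, applied to the $f_k$.

The other term contributes at most
\begin{equation}\label{eq:main}
\int_{Q(F)\back G(\AAA)^1}\mathbf 1_{u_\al(g)>0}\ F^Q(g,T(u_\al(g)))\ |(\bk_G-\bk_Q)(g)|\,dg .
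\end{equation}
Let $\mathcal R$ be the set of $H\in a_0^G$ such that $u=u_\al(e^H)$ is positive and \eqref{eq:siegel} holds with $T(u)$ in place of $T$. By the definition of $F^Q$, every point where the integrand is non-zero lifts to a point $g\in P_0(F)\back G(\AAA)^1$ with $H_0(g)\in\mathcal R$. The quotient $P_0(F)\back N_0(\AAA)M_0(\AAA)^1$ is compact, and so is the image of a compact set $\omega'$. By the Iwasawa decomposition, \eqref{eq:main} is
\begin{equation}\label{eq:iw}
\ll\int_{\mathcal R}e^{-2\rho(H)}\sup_{p\in\omega',\,k\in K}|(\bk_G-\bk_Q)(pe^Hk)|\,dH .
\end{equation}

Let $H\in\mathcal R$. Since $\varpi_\al(H-T(u))=0$, we have
\[
H\equiv T(u)-\sum_{\be\ne\al}x_\be\be^\vee\pmod{a_G},\qquad x_\be=\varpi_\be^Q(T(u)-H).
\]
The numbers $u$ and $x_\be$ are affine coordinates on $a_0^G$, with Jacobian independent of $T$. From \eqref{eq:siegel}, and then from $\al(\be^\vee)\le0$, we get
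\begin{equation}\label{eq:box}
0\le x_\be\le\varpi_\be^Q(T(u)-T_-)\ll1+\|T\|+u,\qquad\al(H)\ge\al(T(u))\ge d(T)+u.
\end{equation}
Together with \eqref{eq:siegel}, the last inequality shows that $H'=H-T_-$ lies in $a_0^+$. Conjugation by $e^{-H'}$ then contracts $N_0$ and fixes $M_0$. Hence $pe^Hk=e^{H'}c$, where $c=(e^{-H'}pe^{H'})e^{T_-}k$ stays in a fixed compact set. Lemma \ref{lem:est}, applied to the functions $f\circ\Ad(c)^{-1}$, bounds the integrand of \eqref{eq:iw} by $O(e^{-\kappa\al(H)})$. By \eqref{eq:box}, the integral is $O(E)$. \qed

\paragr{Proof of Proposition \ref{prop}.}\label{S:prop}
We again use induction on $r$. If $r=0$, then $[G]^1$ is compact and $\bk^{G,T}=\bk_G$, so there is nothing to prove. Suppose $r\ge1$, and let $\Omega\subset a_0$ be an open ball. Choose $T'\in T_++a_0^+$ such that $\varpi_\al(T'-T)>0$ for all $T\in\Omega$ and all $\al$. The integral of $|\bk^{G,T'}|$ is bounded for $f\in\kc$, by Theorem \ref{thm} and because $F^G(\cdot,T')$ has compact support.

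Apply Lemma \ref{lem:id} with $S=T'-T$ and $s=1$. By \eqref{eq:desc} and the induction hypothesis, the integral of $|\bk^{G,T'}-\bk^{G,T}|$ is bounded for $f\in\kc$ and $T\in\Omega$. This proves the first assertion. We may now use \eqref{eq:desc} without norms. For $T\in\Omega$ it gives
\[
J_\of^T(f)=J_\of^{T'}(f)-\sum_{\al\in\Delta}c_\al\,\varpi_\al(T'-T)\int_0^1\!\int_K\ \sum_{\of':\ I_{Q_\al}^G(\of')=\of}J_{\of'}^{\,T+u(T'-T)}(f_k)\,dk\,du,
\]
where $J_{\of'}$ and $f_k$ are relative to $M_{Q_\al}$. By induction, each $J_{\of'}$ here is a polynomial in $T$ of degree at most $r-1$. Convergent sums and integrals preserve this property, by interpolation. So $J_\of^T(f)$ is a polynomial of degree at most $r$ on every ball, hence on $a_0$. \qed

\paragr{Proof of Lemma \ref{lem:id}.}\label{S:id}
For $\al\ne\be$, the difference $u_\al-u_\be$ is a non-constant affine function of $H_0(g)\in a_0^G$, so it vanishes only on a null set. As $G(F)$ is countable, we may assume that for every $\delta\in G(F)$ the numbers $u_\al(\delta g)$ are pairwise distinct.

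Let $P\ne G$ and $\delta\in G(F)$, and write $u_\al=u_\al(\delta g)$. We have $\hat\tau_P^G(\delta g,T(u))=1$ exactly when $u<\min_{\al\notin\Delta^P}u_\al$. Sorting according to the root at which the minimum is attained gives
\[
\hat\tau_P^G(\delta g,T)-\hat\tau_P^G(\delta g,T(s))=\sum_{\al\notin\Delta^P}\mathbf 1_{0<u_\al\le s}\prod_{\be\notin\Delta^P,\ \be\ne\al}\mathbf 1_{u_\be>u_\al},
\]
where the second term on the left is $0$ if $s=\infty$. The vector $H=H_0(\delta g)-T(u_\al)$ satisfies $\varpi_\al(H)=0$ and $\varpi_\be(H)=(u_\be-u_\al)\varpi_\be(S)$. By \eqref{eq:wt}, the product is therefore equal to $\hat\tau_P^{Q_\al}(\delta g,T(u_\al))$.

Multiply both sides by $-\eps_P^G\phi_P(\delta g)$, and sum over $P\ne G$ and $\delta\in P(F)\back G(F)$. Only finitely many terms are non-zero. The left side becomes $\phi^{G,T(s)}(g)-\phi^{G,T}(g)$. On the right, the condition $\al\notin\Delta^P$ means that $P\subset Q_\al$, and then $-\eps_P^G=\eps_P^{Q_\al}$. Since $u_\al$ is left $Q_\al(F)$-invariant, summing first over $P\subset Q_\al$ and over $P(F)\back Q_\al(F)$ gives the lemma. \qed

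\paragr{Proof of Lemma \ref{lem:est}.}\label{S:est}
Write $Q=Q_\al$, $\ggo=\bar\ngo\oplus\mgo\oplus\ngo$ with $\qgo=\mgo\oplus\ngo$, and $t=e^{\kappa\al(H)}\ge1$. Choose a $\QQ$-basis $(e_i)_{1\le i\le N}$ of $\ggo(F)$ made of weight vectors for the split centre of $M_0$. It identifies $\ggo(\AAA)$ with $\AAA_\QQ^N$. The map $\Ad(e^H)$ multiplies the $i$-th real coordinate by a number $t_i>0$, and
\[
t_i\ge t\ \text{ if }e_i\in\ngo,\qquad t_i\le t^{-1}\ \text{ if }e_i\in\bar\ngo,\qquad\prod_i\max(1,t_i)=e^{2\rho(H)}.
\]
After rescaling the basis, there is an integer $L\ge1$ such that every $f\in\kc$ is supported in $(\RR\times\hat\ZZ)^N$ and invariant under $(L\hat\ZZ)^N$. The function $\varphi=f\circ\Ad(e^H)^{-1}$ has the same two properties. In terms of the real coordinates $x_i$, it satisfies
\[
|\varphi|\ll w,\qquad|\partial\varphi/\partial x_i|\ll t_i^{-1}w,\qquad\text{where }w=\prod_i(1+x_i^2/t_i^2)^{-1}.
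\]
Let $W_i=\sum_{x\in\ZZ}(1+x^2/t_i^2)^{-1}$. Comparison with an integral gives $\max(1,t_i)\le W_i\le1+\pi t_i$. So the total mass of $w$ on the lattice $\Lambda=\ZZ^N\subset\ggo(F)$ is $W=\prod_iW_i\ll e^{2\rho(H)}$. We must show that $|\bk_G(f,e^H)-\bk_Q(f,e^H)|\ll W/t$.

\emph{Replacing the integral by a sum.} Let $B$ be the set of $U\in\ngo(\AAA)$ with all coordinates in $[0,L)\times L\hat\ZZ$. It is a fundamental domain for $\ngo(F)$, of volume $1$. Hence
\[
\bk_G(f,e^H)=\sum_{X\in\Lambda}[I_G^G(X)]\,\varphi(X),\qquad
\bk_Q(f,e^H)=\sum_{X\in\Lambda\cap\qgo}[I_Q^G(X)]\int_B\varphi(X+U)\,dU .
\]
The finite part of $U\in B$ does not affect $\varphi$. Its real part moves only coordinates with $t_i\ge t\ge1$, by at most $L$, and such a move changes $w$ by a bounded factor. The mean value theorem gives $|\varphi(X+U)-\varphi(X)|\ll w(X)/t$. We may thus replace $\int_B\varphi(X+U)\,dU$ by $\varphi(X)$, with a total error $O(W/t)$.

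\emph{Comparing the two sums.} Call $X\in\Lambda$ \emph{good} if $X\in\qgo$ and $X\in I_Q^G(X)$. A good point now contributes the same term to both sums, and any other point contributes $O(w(X))$. So it suffices to show that, for the probability measure $w/W$ on $\Lambda$, a point is good with probability $1-O(1/t)$.

For this measure the coordinates are independent. A coordinate in $\bar\ngo$ is non-zero with probability $1-1/W_i\le\pi/t$, so $X\in\qgo$ with probability $1-O(1/t)$. Condition on this event and on the coordinates in $\mgo$. By Lemma \ref{lem:ind}, $X$ is good unless its coordinates in $\ngo$ are a zero of a certain polynomial over $\bar F$ of degree at most $\dim\ggo$. This polynomial is non-zero, because the vectors $e_i\in\ngo$ span $\ngo(\bar F)$. Each of these coordinates takes any given value with probability at most $1/W_i\le1/t$.

Finally, let $y_1,\dots,y_n$ be independent variables, each taking any given value with probability at most $1/t$. Then a non-zero polynomial of degree at most $D$ in these variables vanishes with probability at most $D/t$. Indeed, let $j$ be its degree in $y_n$. By induction on $n$, the coefficient of $y_n^j$ vanishes with probability at most $(D-j)/t$. When it does not vanish, at most $j$ values of $y_n$ are roots. This completes the proof. \qed

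\end{document}
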